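\documentclass[11pt,oneside,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ct}{\widetilde{\mathbb{C}}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{The ramified Cauchy problem for quasilinear systems\\ in the presence of caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Presentation}

The Cauchy--Kovalevskaya theorem gives no information near a singular point of the data. The
\emph{ramified Cauchy problem} asks where and how the solution becomes singular when the data are
holomorphic and multivalued around a hypersurface of the initial manifold.

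For linear equations the question goes back to Leray \cite{Ler}. It is answered by the theorem of
Hamada, Leray and Wagschal \cite{Ham,Wag,HLW}: if the characteristic roots have constant
multiplicity, the solution is ramified around the characteristic hypersurfaces issuing from the
singular set of the data.

Nonlinear results were obtained by Leichtnam for one characteristic \cite{Lei87} and for semilinear
equations of order two \cite{Lei91}, then by Nabaji \cite{Nab} and Uchikoshi \cite{Uch04} for
quasilinear equations and two characteristics. Uchikoshi \cite{Uch16} treated equations of any order
$m\ge2$ with distinct roots, whose principal coefficients depend on the unknown but not on its
derivatives. In all these works the conclusion is modelled on the linear one, with one singular
hypersurface for each root involved.

This picture fails when the principal coefficients are merely H\"older continuous along the data.
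The characteristics of a single family then cross at once, and the solution branches along their
envelope, or \emph{caustic}. Caflisch, Ercolani, Hou and Landis \cite{CEHL} analysed such branch
points for $2\times2$ systems in one space variable. Recently Dutykh and Leichtnam \cite{DL} studied
\begin{equation}\label{eqDL}
\partial_t^m v=(\partial_x^{m-1}v)\,\partial_x^m v,\qquad m\ge2 .
\end{equation}
They prescribe one of the $m$ traces, ramified like $x^{1/3}$, and construct and classify special
solutions with three sheets, in which one family of characteristics forms a cusp. As far as we know,
the Cauchy problem with a full set of data has remained open in this regime as soon as there are
more than two characteristics or more than one space variable.

We solve it here, sheet by sheet, for the general system
\begin{equation}\label{eq}
u_t+A\,u_x+\sum_{i=1}^n B_i\,u_{y_i}=f,\qquad u(0,x,y)=\varphi(x,y),
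\end{equation}
where $(t,x,y)\in\C\times\C\times\C^n$, $n\ge0$, and $u\in\C^N$. The datum is \emph{ramified of
exponent} $\theta\in(0,1)$. This means that there is a holomorphic germ $\varphi_0(y)$ such that, for
every $\Theta>0$ and for some $r,C>0$ depending on $\Theta$, the function $\varphi$ is holomorphic
and satisfies
$$|\varphi(x,y)-\varphi_0(y)|\le C|x|^\theta\qquad\text{for } 0<|x|<r,\ |\arg x|<\Theta,\ |y|<r.$$
The coefficients $A,B_i,f$ are holomorphic in $(t,x,y,u)$ near $(0,0,0,\varphi_0(0))$. We write $A_0$
for the value of $A$ at this point and call its distinct eigenvalues $\lambda_j$ the \emph{roots}.

A root is \emph{regular} if, for $(t,x,y,u,\eta)$ near $(0,0,0,\varphi_0(0),0)$, the matrix
$A_\eta=A-\sum\eta_iB_i$ has a single eigenvalue $\lambda(t,x,y,u,\eta)$ near it, and this eigenvalue
is semisimple. Simple roots are regular. We put $\lambda^0(y)=\lambda(0,0,y,\varphi_0(y),0)$. Our main
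result reads as follows.

\begin{thm}\label{main}
For every datum ramified of exponent $\theta\in(0,1)$, the solution of (\ref{eq}) is continuable off
the characteristics, and it is uniformizable at every end along every regular root.
\end{thm}

The terms have the following meaning, where $\Ct$ is the Riemann surface of the logarithm.

\begin{defn}\label{def}
Let $\RR$ be the universal covering of the $(t,x)$-plane minus the lines $x=\lambda_jt$, based at
$(0,1)$. Positive dilations act on $\RR$.
\begin{enumerate}
\item The solution $u$ is \emph{continuable off the characteristics} if it extends holomorphically
to an open subset of $\RR\times\C^n$ with the following property. For every compact $V\subset\RR$
there are $r,C>0$ such that the subset contains all points $(\eps p,y)$ with $p\in V$, $0<\eps<r$,
$|y|<r$, and $|u-\varphi_0|\le C\eps^\theta$ at these points.
\item An \emph{end along} $\lambda_j$ is a lift to $\RR$ of the map $(t,a)\mapsto(t,\lambda_jt+a)$,
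defined for $(t,a)\in\Ct^2$ with $|a/t|$ small. We normalize $\log a$ to be the branch of
$\log(x-\lambda_jt)$ which vanishes at the base point. The solution is \emph{uniformizable} at this
end if for every $\Theta>0$ there are $\delta,r,C>0$ and holomorphic functions $X,U$ on
$$G=\bigl\{(t,a,y):\ |\arg t|<\Theta,\ |\arg a|<\Theta,\ |t|<r,\ 0<|a|<\tfrac32\delta|t|,\ |y|<r\bigr\}$$
such that:
\begin{enumerate}
\item $X_t=\lambda(t,X,y,U,X_y)$;
\item $X=(\lambda^0(y)+\delta)t$ on the hypersurface $a=\delta t$, and $U=u(t,X,y)$ near it, for the
determination of $u$ given by the end;
\item on $G$,
$$\begin{aligned}
|U-\varphi_0|&\le C|t|^\theta, & |X-\lambda^0t-a|&\le C|t|^{1+\theta},\\
|U_a|&\le C|a|^{\theta-1}, & |X_a-1|&\le C|t|\,|a|^{\theta-1}.
\end{aligned}$$
\end{enumerate}
\end{enumerate}
\end{defn}

So, at each end, the only singularities are one limiting characteristic hypersurface and finite
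branch points along a caustic, which stays within $O(|t|^{1/(1-\theta)})$ of that hypersurface
(Corollary \ref{locus}). The caustic is absent for a linearly degenerate root. For a genuinely
nonlinear root and a datum with a generic leading term $c(y)x^\theta$, it is present at every end,
with the same leading form as for the Burgers equation (Theorem \ref{caustic}). The radius $r$
depends on the sheet, and Proposition \ref{radius} shows that this is unavoidable.

We also address the question whether algebraic ramification of the datum is inherited by the
solution. With two roots it is, in every dimension: a datum with $k$ sheets gives a solution with at
most $k^2$ sheets (Theorem \ref{two}). With three interacting roots it is not (Theorem \ref{three}).
In particular, for $m\ge3$, the finite ramification of the special solutions of \cite{DL} does not
extend to the Cauchy problem for (\ref{eqDL}).

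\subsection{Contents}

Section \ref{sec2} recalls the model case of the Burgers equation. Section \ref{sec3} proves the
first half of Theorem \ref{main}. As in \cite{Uch04}, we blow up the singular set of the datum; the
Cauchy--Kovalevskaya theorem then suffices.

Section \ref{sec4} contains the main argument, which has two steps.
\begin{enumerate}
\item We take the label $a$ of the characteristics as a variable. This gives the blown-up system of
Alinhac \cite{Ali}, which is regular on the caustic.
\item We solve that system on $G$, although it is singular at $a=0$ and at $t=0$. We use Cauchy
estimates weighted by a distance to the boundary, in the manner of Nagumo \cite{Nag} and Walter
\cite{Wal}. The distance is built from a metric in which these two loci are at finite distance.
\end{enumerate}

Section \ref{sec5} gives the applications and Section \ref{sec6} two remaining questions. The
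appendix proves the weighted estimates.

\subsection{Conventions}

We write $B\cdot u_y=\sum B_iu_{y_i}$, $|y|=\max|y_i|$ (zero if $n=0$) and $\Delta_r=\{|y|<r\}$.
Replacing $u$ by $u-\varphi_0(y)$ preserves the form of (\ref{eq}), so we take $\varphi_0=0$ in the
proofs.

For a regular root, $P$ is the spectral projector of $A_\eta$ associated with $\lambda$, and $R$ is
the reduced resolvent. Like $\lambda$, they are holomorphic in $(t,x,y,u,\eta)$, and
\begin{equation}\label{PR}
P(A_\eta-\lambda)=0,\qquad R(A_\eta-\lambda)=1-P .
\end{equation}
We put $P^0(y)=P(0,0,y,\varphi_0(y),0)$.

\section{Case of the Burgers equation}\label{sec2}

The graph of the solution of $u_t+uu_x=0$, $u(0,x)=x^\theta$, is parametrized by
$$X=a+ta^\theta,\qquad U=a^\theta .$$
The limit $a\to0$ gives the characteristic $x=0$. The caustic is given by $X_a=0$, that is,
$$a^{1-\theta}=-\theta t,\qquad x=(1-1/\theta)\,a .$$
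For $\theta=1/k$ it is the curve $k^kx^{k-1}=-(k-1)^{k-1}t^k$, an ordinary cusp when $k=3$. The
solution has a square root branch point along the caustic, whereas $X$ and $U$ are holomorphic there.

For a system, the variable $a$ straightens only one family. The other families contribute terms of
size $t^\theta$ on $a=0$, so $X$ and $U$ are in general singular at $t=0$ as well. This is why we
work in the region $|a|<\frac32\delta|t|$ and take the data on $a=\delta t$. The next section
supplies these data.

\section{Continuation off the characteristics in the general case}\label{sec3}

\subsection{Existence of the continuation}

After a linear change of $x$ we may assume that $0$ is a root. Then $(x,w)\mapsto(t,x)=(xw,x)$
identifies $\RR$ with $\Ct\times\widetilde W$, where $\widetilde W$ is the universal covering of
$$W=\{w\in\C:\ \det(1-wA_0)\neq0\}.$$
The function $v(x,w,y)=u(xw,x,y)$ has to satisfy
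\begin{equation}\label{outer}
(1-wA)\,v_w=-A\,x v_x+x\,(f-B\cdot v_y),
\end{equation}
with $v=\varphi$ for $w=0$.

Let $\mathcal S(\Theta,r)=\{x\in\Ct:|\arg x|<\Theta,\ |x|<r\}$. For an open set $D$ of $W$ or of
$\widetilde W$, we write $v\in\mathcal A(D)$ if, for every $\Theta$ and every $D'\Subset D$, the
function $v$ is holomorphic and $O(|x|^\theta)$ on some set
$\mathcal S(\Theta,r)\times D'\times\Delta_r$. Two functions are identified if they agree on these
sets for small $r$. This defines a sheaf, whose sections obey the identity theorem in $w$.

\begin{lem}\label{step}
For every compact $W'\subset W$ there is $c>0$ with the following property. If $w_0\in W'$ and $v_0$
is ramified of exponent $\theta$ with limit $0$, then (\ref{outer}) has a unique solution in
$\mathcal A(\{|w-w_0|<c\})$ equal to $v_0$ for $w=w_0$.
\end{lem}

\begin{proof}
Choose $b>0$, depending only on $W'$ and on the system, such that $A,B_i,f$ and $(1-wA)^{-1}$ are
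holomorphic and bounded for $|w-w_0|,|t|,|x|,|y|,|v|<b$. Fix $\Theta$, and take $r\le b$ such that
$v_0$ is holomorphic and $O(|x|^\theta)$ on $\mathcal S(\Theta+1,r)\times\Delta_r$. For small $x_0$
with $|\arg x_0|<\Theta$, put $x=x_0e^{s_0}$ and $y_i=rs_i$. The equation becomes
$$v_w=\sum_{i=0}^nM_i\,v_{s_i}+F,\qquad |w-w_0|<b,\quad |s|<1,\quad|v|<b,$$
with $M_0=-(1-wA)^{-1}A$, $M_i=-(x/r)(1-wA)^{-1}B_i$ and $F=x(1-wA)^{-1}f$. Once $x_0$ is small
compared with $r$, the $M_i$ have a bound independent of $r$, $\Theta$ and $v_0$. Moreover
$|F|+|v_0|\le\eps_0:=C|x_0|^\theta<b/2$.

Replace $(F,v_0)$ by $z(F,v_0)/\eps_0$, with $|z|<b/2$. The Cauchy--Kovalevskaya theorem, proved by
majorants, gives a solution with $|v|<b$ for $|w-w_0|,|s|<c$. Here $c$ depends only on $b$, on the
bound for the $M_i$ and on the dimensions. This solution is holomorphic in $z$ and vanishes for
$z=0$. By the Schwarz lemma, $|v|\le2\eps_0$ for $z=\eps_0$. By uniqueness the solutions attached to
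the different $x_0$ patch together.
\end{proof}

\begin{prop}\label{off}
The solution of (\ref{eq}) is continuable off the characteristics.
\end{prop}

\begin{proof}
By Lemma \ref{step}, the solution continues as a section of $\mathcal A$ along every path of $W$
starting at $0$. By the monodromy theorem it belongs to $\mathcal A(\widetilde W)$. Exhaust
$\widetilde W$ by increasing connected open sets $D_k\Subset\widetilde W$ containing the base point.
We obtain functions on sets $\mathcal S(k,r_k)\times D_k\times\Delta_{r_k}$. Any two of these sets
have a connected intersection which meets $w=0$, so the functions agree there. The union of the sets
is the required open subset.
\end{proof}

\subsection{The leading term}

We shall sometimes assume that, uniformly on each sector,
\begin{equation}\label{lead}
\varphi(x,y)=\varphi_0(y)+c(y)\,x^\theta+o(|x|^\theta),
\end{equation}
with $c$ holomorphic.

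\begin{lem}\label{linear}
Assume (\ref{lead}). On each compact subset of $\RR$, and for small $y$, the function
$\eps^{-\theta}(u(\eps t,\eps x,y)-\varphi_0)$ converges with all its derivatives, as $\eps\to0$, to
the solution of
$$v_t+A(0,0,y,\varphi_0(y))\,v_x=0,\qquad v(0,x,y)=c(y)x^\theta .$$
For a regular root, $P^0v=P^0c\,(x-\lambda^0t)^\theta$.
\end{lem}

\begin{proof}
Enlarge the compact set to a connected, relatively compact open set containing the base point. The
rescaled functions are bounded there and solve $v_t+Av_x+\eps B\cdot v_y=\eps^{1-\theta}f$. Every
limit given by Montel's theorem solves the linear problem, so there is only one limit. Applying $P^0$
gives $(\partial_t+\lambda^0\partial_x)P^0v=0$.
\end{proof}

\section{Uniformization near a characteristic}\label{sec4}

\subsection{Construction of the uniformizing map}

Fix a regular root, an end along it, and $\Theta$. The change $x\mapsto x-\lambda^0(y)t$ preserves the
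form of (\ref{eq}) and replaces $A_\eta$ by $A_{\eta+t\nabla\lambda^0}-\lambda^0$. We may therefore
assume that
\begin{equation}\label{norm}
\lambda(0,0,y,0,0)=0 .
\end{equation}

\subsubsection{The blown-up system}

From now on the coefficients $\lambda,P,R,B_i,f$ are evaluated at $(t,X,y,U,X_y)$.

\begin{lem}\label{blown}
Let $u$ be a local solution of the equation in (\ref{eq}), and let $U=u(t,X,y)$, where $X(t,a,y)$
satisfies $X_t=\lambda$. Put $E=U_t+B\cdot U_y-f$. Then
\begin{equation}\label{sys}
PE=0,\qquad (1-P)U_a+X_a\,RE=0 .
\end{equation}
\end{lem}

\begin{proof}
The chain rule gives $U_a=X_au_x$ and $E=-(A_{X_y}-\lambda)u_x$. Now use (\ref{PR}).
\end{proof}

Let $\delta$ and $r$ be small positive numbers, to be chosen, and put
$$t=re^\tau,\qquad a=\delta re^\sigma,\qquad J=X_\sigma/t,\qquad
\mathcal E=tE=U_\tau+t(B\cdot U_y-f).$$
The hypersurface $a=\delta t$ becomes the diagonal $\sigma=\tau$, and (\ref{sys}) becomes
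\begin{equation}\label{syslog}
P\mathcal E=0,\qquad (1-P)U_\sigma+JR\mathcal E=0 .
\end{equation}
We differentiate the first equation in $\sigma$ and the second in $\tau$, and we add the results.
This leads to the system
\begin{equation}\label{second}
X_\tau=t\lambda,\qquad U_{\tau\sigma}=\mathcal H,
\end{equation}
where, all derivatives being total derivatives,
\begin{equation}\label{H}
\mathcal H=-P_\sigma U_\tau+P_\tau U_\sigma-t\,\partial_\sigma\bigl(P(B\cdot U_y-f)\bigr)
-\partial_\tau(JR\mathcal E).
\end{equation}
The data on the diagonal are
\begin{equation}\label{data}
X=\delta t,\qquad U=g:=u(t,\delta t,y),\qquad U_\sigma=h:=t(\delta-\lambda)\,u_x(t,\delta t,y).
\end{equation}
Here $u$ is the determination given by Proposition \ref{off} at the chosen end, and in the formula
for $h$ the function $\lambda$ is evaluated at $(t,\delta t,y,g,0)$.

\subsubsection{Solving the singular system}

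We use the weights
$$T=|e^\tau|,\quad S=|e^\sigma|,\quad q=S/T,\quad \omega=T^\kappa+q^\kappa,\qquad
\kappa=\min(\theta/2,\,1-\theta).$$
Let $\Sigma=\{z:\Re z<0,\ |\Im z|<\Theta+1\}$. On the convex set
$$\Omega_0=\{(\tau,\sigma,y):\ \tau,\sigma\in\Sigma,\ \Re(\sigma-\tau)<1,\ |y|<1\}$$
we define
\begin{align*}
d_0&=\min\bigl\{\operatorname{dist}(\tau,\partial\Sigma),\ \operatorname{dist}(\sigma,\partial\Sigma),\
1-|y|,\ 1-\Re(\sigma-\tau)\bigr\},\\
\ell&=\int_{[\tau,\sigma]}|e^z|^\kappa\,|dz|+\int_{[0,\sigma-\tau]}|e^z|^\kappa\,|dz| .
\end{align*}
By Lemma \ref{app}, $\ell$ is bounded. Fix $\eps_1>0$ such that $\eps_1\ell\le1/4$, and put
$$d=d_0-\eps_1\ell,\qquad \Omega=\{d>0\}\subset\Omega_0 .$$
The domain $\Omega$ is connected and does not depend on $\delta$ or $r$. With each point
$(\tau,\sigma,y)$ it contains the segments on which we integrate in
$$I_1\phi=\int_\sigma^\tau\phi(\tau_1,\sigma,y)\,d\tau_1,\qquad
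I_2\phi=\int_\tau^\sigma\phi(\tau,\sigma_1,y)\,d\sigma_1 .$$

The parameters are chosen in the following order. First comes $\delta$. Then Proposition \ref{off}
and Cauchy's inequalities provide $\rho>0$ and $M\ge1$ with this property: after the dilation
$y\mapsto y/\rho$, and for all small $r$,
\begin{equation}\label{databound}
|\partial^\alpha g|+|\partial^\alpha h|\le\mu\,T^\theta\quad\text{on }\Sigma\times\Delta_1,
\qquad|\alpha|\le2,\qquad \mu:=Mr^\theta .
\end{equation}
The dilation divides the $B_i$ by $\rho$, but it does not affect the values of $R$ at $\eta=0$. We take
$\rho$ so small that the coefficients are holomorphic near the points $(0,0,y,0,0)$, $|y|\le1$, and
that $|R|\le|R(0)|+1$ at these points. Last comes $r$.

The sign $\lesssim$ denotes an inequality up to a constant that depends only on $\Theta$, $\theta$,
$|R(0)|$ and the dimensions. The symbol $o(1)$ denotes, in the next proof, a quantity which tends
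uniformly to $0$ as $r\to0$ with $\delta,\rho,M$ fixed. Note that $\mu=o(1)$ and $r=o(1)\mu$.

\begin{prop}\label{core}
If $\delta$ is small enough, and then $r$ is small enough, the problem (\ref{second}), (\ref{data})
has a holomorphic solution on $\Omega$. The pair $(F,H)=(X_\tau,U_{\tau\sigma})$ satisfies
\begin{equation}\label{ball}
\begin{gathered}
|F|\le\delta rT,\qquad |F_y|\le\delta rT\,d^{-1/2},\qquad |F_\sigma|\le\delta rTS^\theta d^{-1/2},\\
|H|\le\mu S^\theta\omega\,d^{-1/2}.
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal B$ be the set of holomorphic pairs $(F,H)$ on $\Omega$ which satisfy (\ref{ball}). It is
nonempty and convex, and it is compact for locally uniform convergence. To $(F,H)\in\mathcal B$ we
attach
$$X=a+I_1F,\qquad U=g(\tau,y)+I_2\bigl(h(\sigma,y)+I_1H\bigr).$$
These functions satisfy (\ref{data}), $X_\tau=F$ and $U_{\tau\sigma}=H$. We show that
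$(t\lambda,\mathcal H)\in\mathcal B$.

Since $T\le1$ and $q\le e$, the choice of $\kappa$ gives
\begin{equation}\label{weights}
T^\theta\le\omega\lesssim1,\qquad S^\theta\lesssim T^\theta q^\kappa,\qquad
S+S^\theta T^{1-\kappa}\lesssim S^\theta T^{1-\theta}\omega .
\end{equation}
For the last inequality, note that its left side equals
$S^\theta T^{1-\theta}(q^{1-\theta}+T^{\theta-\kappa})$.

\medskip\noindent
1. \emph{Bounds for $U$.} Omitting the variable $y$, we have
$$U_\sigma=h(\sigma)+I_1H,\qquad U_\tau=(g_\tau-h)(\tau)+I_2H,$$
$$U_{\tau\tau}=(g_{\tau\tau}-h_\tau)(\tau)-H(\tau,\tau)+I_2H_\tau .$$
By Lemma \ref{app}, the first derivatives of $H$ are $\lesssim\mu S^\theta\omega d^{-3/2}$. In $I_1$
the factor $S^\theta$ is constant. In $I_2$ we use $S^\theta\omega\lesssim T^\theta q^\kappa$, and
$T^\theta$ is constant. Also $d(\tau,\tau,y)\ge d(\tau,\sigma,y)$. Parts 3 and 4 of Lemma \ref{app}
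and (\ref{databound}) now give
\begin{equation}\label{bU}
\begin{aligned}
|U_\sigma|&\lesssim\mu S^\theta, & |U_{\sigma y}|&\lesssim\mu S^\theta d^{-1/2},\\
|U|+|U_y|+|U_\tau|&\lesssim\mu T^\theta, & |U_{\tau y}|+|U_{\tau\tau}|&\lesssim\mu T^\theta d^{-1/2}.
\end{aligned}
\end{equation}
The bounds for $U$ and $U_y$ come from $U=g+I_2U_\sigma$ and from the first line.

\medskip\noindent
2. \emph{Bounds for $X$.} On the segment of $I_1$ we have $|e^{\tau_1}|\le eT$, hence
$|e^{\tau_1}|\lesssim T^{1-\kappa}\omega(\tau_1,\sigma)$. We also have
\begin{equation}\label{Xsigma}
X_\sigma=a-F(\sigma,\sigma)+I_1F_\sigma .
\end{equation}
The same lemma and (\ref{weights}) give
\begin{equation}\label{bX}
\begin{aligned}
|X|+|X_y|&\lesssim\delta r, & |X_{yy}|&\lesssim\delta r\,d^{-1/2},\\
|X_\sigma|&\lesssim\delta rS^\theta T^{1-\theta}\omega, &
|X_{\sigma y}|&\lesssim\delta rS^\theta T^{1-\theta}\omega\,d^{-1/2}.
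\end{aligned}
\end{equation}
Since $J_\tau=F_\sigma/t-J$ and $S^\theta\le q^\theta\omega$, it follows that
\begin{equation}\label{bJ}
|J|\lesssim\delta q^\theta\omega,\qquad |J_\tau|\lesssim\delta q^\theta\omega\,d^{-1/2}.
\end{equation}

\medskip\noindent
3. \emph{Bounds for the coefficients.} The quantities $t,X,U,X_y$ are $o(1)$. For small $r$ the
coefficients are therefore well defined, their partial derivatives are bounded independently of $r$,
and $|R|\lesssim1$. If $K$ is any coefficient, the chain rule and steps 1 and 2 give
\begin{equation}\label{bK}
|\partial_\tau K|\le o(1)\,T^\theta d^{-1/2},\qquad |\partial_\sigma K|\le o(1)\,S^\theta d^{-1/2}.
\end{equation}
By (\ref{norm}) we have $\lambda=o(1)$, and the total derivative of $\lambda$ in $y$ is
$o(1)d^{-1/2}$. Hence, for small $r$, the function $t\lambda$ satisfies the three conditions imposed
on $F$.

\medskip\noindent
4. \emph{Bound for $\mathcal H$.} By (\ref{bU}), (\ref{bK}) and $|t|=rT$, the first three terms of
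(\ref{H}) are at most
$$o(1)\,\mu S^\theta T^\theta d^{-1/2}\le o(1)\,\mu S^\theta\omega\,d^{-1/2}.$$
Since $r=o(1)\mu$, for small $r$ we have $|\mathcal E|\lesssim\mu T^\theta$ and
$|\partial_\tau(R\mathcal E)|\lesssim\mu T^\theta d^{-1/2}$. With (\ref{bJ}) this gives
$$|\partial_\tau(JR\mathcal E)|\le C_1\delta\,\mu S^\theta\omega\,d^{-1/2},$$
where $C_1$ is independent of $\delta,\rho,M,r$. We fix $\delta$ so that $C_1\delta\le1/2$. Then, for
small $r$, $\mathcal H$ satisfies the condition imposed on $H$.

\medskip
The map $(F,H)\mapsto(t\lambda,\mathcal H)$ thus sends $\mathcal B$ into itself. It is continuous,
because $I_1$, $I_2$ and differentiation are continuous for locally uniform convergence. The
Schauder--Tychonoff theorem provides a fixed point.
\end{proof}

\subsubsection{Return to the Cauchy problem}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Proposition \ref{off}, it remains to check (a), (b) and (c) for the pair $(X,U)$ of
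Proposition \ref{core}. Property (a) is the first equation of (\ref{second}).

Near a point of the diagonal, let $\widehat X$ be the Cauchy--Kovalevskaya solution of
$$\widehat X_t=\lambda\bigl(t,\widehat X,y,u(t,\widehat X,y),\widehat X_y\bigr),\qquad
\widehat X|_{a=\delta t}=\delta t,$$
and put $\widehat U=u(t,\widehat X,y)$. By Lemma \ref{blown} this pair solves (\ref{syslog}), hence
(\ref{second}). On the diagonal $\widehat X_\sigma=t(\delta-\lambda)$, so it has the data
(\ref{data}).

The problem (\ref{second}), (\ref{data}) has at most one holomorphic solution near the diagonal. To
see this, use the coordinates $z=\tau-\sigma$, $\sigma$, $y$. The first equation determines
$\partial_z^{j+1}X$ on $z=0$ from the $z$-derivatives of $X$ and $U$ of order at most $j$. The second
expresses $(1-JR)U_{zz}$ through terms with at most one $z$-derivative on $U$ and at most two on $X$.
On $z=0$ we have $|J|=|\delta-\lambda|\le2\delta$, so $1-JR$ is invertible if $\delta$ is small. All
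the Taylor coefficients in $z$ are then determined by induction.

Thus $(X,U)=(\widehat X,\widehat U)$ near the diagonal, which proves (b). Since $\Omega$ is
connected, (\ref{syslog}) holds throughout $\Omega$.

Now let $\Omega'=\{d_0>1/2\}$. We have $d>1/4$ on $\Omega'$, and $\Omega'$ contains the two segments
attached to each of its points. It also contains a set $G$ as in Definition \ref{def}, with a smaller
radius, because $e^{1/2}>3/2$. From here on constants may depend on all the parameters. The bounds
for $U$ and $U_a$ in (c) are contained in (\ref{bU}). By (\ref{ball}) and part 5 of Lemma \ref{app},
$X$ and $X_y$ are $O(|t|)$ on $\Omega'$. Therefore $F=t\lambda=O(|t|^{1+\theta})$ and
$X-a=O(|t|^{1+\theta})$. Finally (\ref{Xsigma}) gives
\begin{equation}\label{Xa}
X_a=1+O(|t|\,|a|^{\theta-1}),\qquad X_{ay}=O(1+|t|\,|a|^{\theta-1}).
\end{equation}
This proves (c).
\end{proof}

\begin{rem}
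The two parts of the theorem overlap. Indeed, for $0<\delta'<\delta$, property (c) and the identity
theorem show that $U=u(t,X,y)$ on the part of $G$ where $|a|>\delta'|t|$, provided $t$ and $y$ are
small.

Now cut the sphere of the slopes $x/t$ along a polygonal tree passing through the roots. Each sheet
over the cut sphere consists of a relatively compact part and of finitely many sectors with vertices
at the roots. So, when all the roots are regular, the theorem accounts for the whole of each sheet
near the origin.
\end{rem}

\subsection{Singular locus and consequences}

\subsubsection{Location of the singularities}

Let $\pi(t,a,y)=(t,X,y)$. We decrease the radius of $G$ whenever necessary.

\begin{cor}\label{locus}
\begin{enumerate}
\item Where $X_a\neq0$, the germ $U\circ\pi^{-1}$ is an analytic continuation of $u$.
\item As $a\to0$, the functions $X$ and $U$ have holomorphic limits $X_*(t,y)$ and $U_*(t,y)$. The
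hypersurface $\mathcal C=\{x=X_*\}$ is characteristic for $U_*$.
\item At a zero of $X_a$, the map $\pi$ is locally finite, so $U\circ\pi^{-1}$ is bounded and finitely
branched. The image of $d\pi$ is a characteristic hyperplane, and $|X-X_*|\le C|t|^{1/(1-\theta)}$.
\end{enumerate}
\end{cor}

\begin{proof}
By (c), $X_a\ne0$ for $a=\delta t$. So $\{X_a=0\}$ is a proper analytic subset of $G$ and its
complement is connected. With (b) this gives 1.

By (c) again, $X_a$ and $U_a$ are integrable at $a=0$. The limits therefore exist, locally uniformly
in $(t,y)$, and (a) passes to the limit. This gives 2.

For fixed $(t,y)$ the function $X$ is not constant in $a$, so $\pi$ is locally finite. At a zero of
$X_a$ the image of $d\pi$ is the hyperplane $dx=\lambda\,dt+X_y\cdot dy$. At such a point (c) forces
$|a|^{1-\theta}\le C|t|$. We conclude with $|X-X_*|\le C(|a|+|t|\,|a|^\theta)$.
\end{proof}

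\subsubsection{Comparison with the Burgers model}

\begin{thm}\label{caustic}
Consider any end along a regular root.
\begin{enumerate}
\item If the root is linearly degenerate, that is $\lambda_uP\equiv0$, then $X_a=1+O(|t|^\theta)$.
There is no caustic.
\item Assume (\ref{lead}). Put $\gamma(y)=\lambda_u(0,0,y,\varphi_0(y),0)\,P^0(y)c(y)$, and assume that
$\gamma(0)\ne0$. Then, as $t\to0$, all the zeros of $X_a$ satisfy $a^{1-\theta}\sim-\theta\gamma t$.
Conversely, each solution $a_0\in\Ct$ of $a_0^{1-\theta}=-\theta\gamma t$ with $|\arg a_0|\le\Theta-1$
is asymptotic to exactly one zero. At the corresponding point
$$x=X_*(t,y)+\bigl(1-1/\theta+o(1)\bigr)\,a_0$$
the solution has a square root branch point. For $\theta=1/k$ these points satisfy
$$k^k(x-X_*)^{k-1}\sim-(k-1)^{k-1}(\gamma t)^k .$$
\end{enumerate}
\end{thm}

\begin{proof}
We keep the normalization (\ref{norm}) and work on $\Omega'$. Differentiating (a) gives
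\begin{equation}\label{Xta}
\partial_tX_a=\lambda_uU_a+\lambda_xX_a+\lambda_\eta\cdot X_{ay}.
\end{equation}

1. By (\ref{sys}), $\lambda_uU_a=-X_a\lambda_uRE$, and $E=O(|t|^{\theta-1})$. Hence
$$(\partial_t-\lambda_\eta\cdot\partial_y)X_a=O(|t|^{\theta-1})\,X_a .$$
We integrate along the curve $dy/dt=-\lambda_\eta$ lying over the segment of $I_1$. On this curve $y$
moves by $O(|t|)$. On the diagonal $X_a=1+O(|a|^\theta)$, and part 5 of Lemma \ref{app} gives the
claim.

2. Here $o(1)$ refers to $t\to0$. Differentiating $P\mathcal E=0$ in $\sigma$, and using (\ref{bU})
and (\ref{bK}), we get $PU_{\tau\sigma}=O(|a|^\theta|t|^\theta)$. The same bound holds for
$P^0U_{\tau\sigma}$, because $P-P^0=O(|t|^\theta)$ and $U_{\tau\sigma}=O(|a|^\theta)$. Integrating
from the diagonal and using Lemma \ref{linear}, we find
$$P^0U_\sigma=P^0h(\sigma,y)+O(|a|^\theta|t|^\theta)=\theta a^\theta\bigl(P^0c+o(1)\bigr).$$
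By (\ref{syslog}) and (\ref{bJ}), $(1-P^0)U_\sigma=|a|^\theta O(|t|^\kappa+|a/t|^\kappa)$. Therefore
$$U_a=\theta a^{\theta-1}\bigl(P^0c+o(1)+O(|a/t|^\kappa)\bigr).$$
By (\ref{Xa}), the last two terms of (\ref{Xta}) are $o(1)|a|^{\theta-1}$. Integrating (\ref{Xta})
from the diagonal gives
\begin{equation}\label{Xasym}
X_a=1+\theta t\,a^{\theta-1}\bigl(\gamma+o(1)+O(|a/t|^\kappa)\bigr).
\end{equation}

At a zero of $X_a$ we have $|a|^{1-\theta}\le C|t|$, so $a/t\to0$ and
$a^{1-\theta}\sim-\theta\gamma t$. Conversely, put $a=a_0b$. Then $X_a\to1-b^{\theta-1}$ uniformly for
$|b-1|\le1/2$. By Rouch\'e's theorem there is exactly one zero in this disc; it is simple and tends
to $b=1$. At this zero $U_a\ne0$, since $P^0c\ne0$. So $U\circ\pi^{-1}$ has a square root branch
point. Integrating (\ref{Xasym}) radially from $a=0$ gives $X-X_*=a+ta^\theta(\gamma+o(1))$, which
yields its position.
\end{proof}

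\section{Applications}\label{sec5}

\subsection{Scalar equations of any order}

Consider an equation with holomorphic coefficients,
\begin{equation}\label{scalar}
\sum_{|\alpha|=m}a_\alpha(t,x,y,u)\,\partial^\alpha v=a(t,x,y,u),\qquad
u=(\partial^\beta v)_{|\beta|\le m-1},
\end{equation}
in which the coefficient of $\partial_t^mv$ is $1$. Its roots are the numbers $\lambda_j$ for which
$dx-\lambda_j\,dt$ is characteristic at the base point.

\begin{cor}\label{scal}
Assume that the $m$ roots are distinct and that $u|_{t=0}$ is ramified of exponent $\theta$. Then
Theorem \ref{main}, Corollary \ref{locus} and Theorem \ref{caustic} hold for $u$, with $\RR$ defined
by these $m$ roots.
\end{cor}

\begin{proof}
The components $u_i=\partial_t^i\partial_x^{m-1-i}v$ satisfy $\partial_tu_i=\partial_xu_{i+1}$ for
$i<m-1$. For $u_{m-1}$ we use (\ref{scalar}), in which every term involving $\partial_y$ is written as
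a $y$-derivative of a component of $u$. Now fix any $\nu\in\C$. Applying $\partial_t+\nu\partial_x$ to
one of the remaining components gives a combination of components of $u$ or of their $y$-derivatives.

So $u$ solves a system (\ref{eq}) in which $A$ is the direct sum of a companion matrix and of $\nu$
times the identity. If $\nu$ is not a root of (\ref{scalar}), then each $\lambda_j$ is a simple
eigenvalue of $A_0$. Every continuation of $u$ solves all these systems. In Section \ref{sec3} we may
thus change $\nu$ from one step to the next, so that no auxiliary line has to be removed. Lemma
\ref{linear} and Section \ref{sec4} then apply with one fixed $\nu$.
\end{proof}

\subsection{Two roots: the solution is algebroid}

Here the datum may be ramified around a singular hypersurface. We assume that it is given by
\begin{equation}\label{algdata}
x=\chi(z,y),\qquad \varphi=\Phi(z,y),
\end{equation}
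where $\chi$ and $\Phi$ are holomorphic germs, $\chi(z,0)$ has a zero of order $k\ge1$ at $z=0$, and
$\chi_y(0)=0$. The coefficients are holomorphic near $(0,0,0,\Phi(0))$. This includes $\chi=z^k$ and
the swallowtails $\chi=z^k+y_1z+\dots+y_{k-2}z^{k-2}$.

The proof carries Lewy's characteristic coordinates \cite{Lew} over to several space variables. For
$n=0$ and $N=2$ the argument is classical; compare \cite{CEHL}.

\begin{thm}\label{two}
Consider either a system (\ref{eq}) with exactly two roots, both regular, or an equation
(\ref{scalar}) of order two with distinct roots. For a datum (\ref{algdata}), there are holomorphic
germs $t,x,U$ of $(\alpha,\beta,y)$ such that $\pi=(t,x,y)$ is a finite map of degree $k^2$ and
$u=U\circ\pi^{-1}$.

In particular, each component of $u$ is a root of a monic polynomial of degree $k^2$ whose
coefficients are holomorphic on a full neighbourhood of the origin. The branch locus of $\pi$ is
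characteristic.
\end{thm}

\begin{proof}
Let $\lambda^{(j)}$ and $P^{(j)}$ be the eigenvalue and the projector attached to $\lambda_j$, for
$j=1,2$. For small $t_y$ and $x_y$, the implicit function theorem defines
$l_j(t,x,y,U,t_y,x_y)$ near $\lambda_j$ by
$$l_j=\lambda^{(j)}(t,x,y,U,\eta_j),\qquad \eta_j=x_y-l_jt_y .$$
We evaluate $P^{(j)}$ at $\eta_j$ and consider the system
\begin{equation}\label{lewy}
x_\beta=l_1t_\beta,\qquad x_\alpha=l_2t_\alpha,\qquad P^{(1)}E^\beta+P^{(2)}E^\alpha=0,
\end{equation}
where $E^\beta=(1-B\cdot t_y)U_\beta+t_\beta(B\cdot U_y-f)$, and likewise for $E^\alpha$. The data on
$\beta=\alpha$ are $t=0$, $x=\chi(\alpha,y)$, $U=\Phi(\alpha,y)$.

In the scalar case we use the system of Corollary \ref{scal}, with $U=(u_0,u_1,v,w)$, where $w$
stands for $v_y$. We then add to the last equation of (\ref{lewy}) the vector whose first two
components are zero and whose $v$ and $w$ components are
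$$v_\beta-u_1t_\beta-u_0x_\beta,\qquad
w_\beta+t_y\,\partial_\beta u_1+x_y\,\partial_\beta u_0-t_\beta\,\partial_yu_1-x_\beta\,\partial_yu_0 .$$
This vector vanishes whenever $dv=u_1dt+u_0dx+w\cdot dy$.

The diagonal is not characteristic. Indeed, the first two equations determine the normal derivatives
of $t$ and $x$, since $l_1\ne l_2$. In the third, the coefficient of the normal derivative of $U$ at
the origin is $1-2P^{(2)}$ in both cases, and it is invertible. So the Cauchy--Kovalevskaya theorem
gives a holomorphic solution near the origin.

Take a nearby point $(z,y)$ with $\chi_z\ne0$, and let $u$ be the local solution of the Cauchy
problem there. Let $\alpha$ and $\beta$ be the functions equal to $z$ on $t=0$ whose level sets are
characteristics of the first and second family. They exist by the Cauchy--Kovalevskaya theorem. Since
$l_1\ne l_2$, the functions $(\alpha,\beta,y)$ are coordinates. In them, the equation $PE=0$ of Lemma
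\ref{blown} reads $P^{(1)}E^\beta=0$ for the first family and $P^{(2)}E^\alpha=0$ for the second. So
$(t,x,u)$ solves (\ref{lewy}) with the same data. By uniqueness $u=U\circ\pi^{-1}$ near this point.

Next set $y=0$, and let $t_p,x_p$ be the homogeneous parts of $(t,x)$ of lowest degree $p$. By
(\ref{lewy}),
$$x_p-\lambda_1t_p=c_1\alpha^p,\qquad x_p-\lambda_2t_p=c_2\beta^p,\qquad(c_1,c_2)\neq0 .$$
Restriction to the diagonal shows that $c_1$ and $c_2$ both equal the coefficient of $z^p$ in
$\chi(z,0)$. Hence $p=k$ and $c_1=c_2\ne0$. The initial forms $\alpha^k$ and $\beta^k$ have no common
zero except $0$, so $\pi$ is finite of degree $k^2$. The symmetric functions of a component of $U$
over the fibres are holomorphic, and this gives the monic polynomial.

The Jacobian of $\pi$ is $(l_1-l_2)t_\alpha t_\beta$. Where $t_\alpha=0$ we have $x_\alpha=0$, so the
image of $d\pi$ lies in the characteristic hyperplane $dx=l_1dt+\eta_1\cdot dy$. The case $t_\beta=0$
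is symmetric.
\end{proof}

\subsection{Three roots: infinitely many determinations}

Assume that $A_0$ is diagonalizable, with spectral projectors $P_j$, and that (\ref{lead}) holds. Put
$v_j=P_jc(0)$, and let $A'[v]$ be the derivative of $A$ with respect to $u$ in the direction $v$ at
the base point.

\begin{thm}\label{three}
Suppose that, for three distinct roots $\lambda_i,\lambda_j,\lambda_l$,
$$Q:=P_l\left(\frac{A'[v_i]\,v_j}{\lambda_l-\lambda_j}-\frac{A'[v_j]\,v_i}{\lambda_l-\lambda_i}\right)\ne0 .$$
Then the solution has infinitely many determinations over every neighbourhood of the origin. If
$A=\mathcal F'(u)$, the condition reads $P_l\mathcal F''(v_i,v_j)\ne0$.
\end{thm}

\begin{proof}
We restrict $u$ to the line $y=0$, $(t,x)=\eps(s,1+\lambda_ls)$, and put
$\xi_p=1+(\lambda_l-\lambda_p)s$. The limit in Lemma \ref{linear} is $\sum_pv_p(x-\lambda_pt)^\theta$.
Hence, along any fixed path from $s=0$ which avoids the zeros of the $\xi_p$,
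\begin{align*}
\frac{d}{ds}P_lu&=\eps P_l\bigl(f-(A-A_0)u_x-B\cdot u_y\bigr)\\
&=\eps P_lf(0)-\theta\eps^{2\theta}\sum_{p,p'}P_lA'[v_p]v_{p'}\;\xi_p^\theta\xi_{p'}^{\theta-1}
+o(\eps^{2\theta}).
\end{align*}
Let $L$ be a Pochhammer contour based at $0$ around the zeros of $\xi_i$ and $\xi_j$. It is the
commutator of two lassos, each of which encloses only one zero of $\prod\xi_p$. Every $\xi_p^\theta$
returns to its initial value along $L$.

If $\{p,p'\}\ne\{i,j\}$, then $L$ is contractible in the complement of the zeros of $\xi_p\xi_{p'}$,
and the corresponding term has integral $0$. The constant term also has integral $0$. Put
$$\Pi=\int_L\xi_i^\theta\xi_j^{\theta-1}\,d\xi_j=-\int_L\xi_j^\theta\xi_i^{\theta-1}\,d\xi_i ,$$
the equality coming from $\int_Ld(\xi_i^\theta\xi_j^\theta)=0$. By Pochhammer's formula, $\Pi$ is a
nonzero multiple of $(1-e^{2\pi\mathrm i\theta})^2\,\mathrm B(\theta+1,\theta)$, so $\Pi\ne0$.

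After $k$ turns along $L$, the value of $P_lu(0,\eps,0)$ has therefore changed by
$$-k\,\theta\,\Pi\,Q\,\eps^{2\theta}+o(\eps^{2\theta}).$$
For any given $k_0$, the values obtained for $k=0,\dots,k_0$ are distinct once $\eps$ is small. The
last assertion follows from the symmetry of $\mathcal F''$.
\end{proof}

An elementary example shows that the dependence of the radius on the sheet cannot be removed from
Theorem \ref{main}.

\begin{prop}\label{radius}
There is a polynomial semilinear system with three simple roots, and an algebraic datum, for which
the solution does not extend to the universal covering of any neighbourhood of the origin minus the
characteristic lines.
\end{prop}

\begin{proof}
Take $\varphi=(x^{1/2},x^{1/2},0)$ and
$$(\partial_t+\partial_x)u_1=0,\qquad(\partial_t-\partial_x)u_2=0,\qquad\partial_tu_3=u_1u_2(1+u_3^2).$$
Then $u_3=\tan\int_0^t(x^2-s^2)^{1/2}ds$. After $k$ turns of $t$ around the pair of points $\pm x$, we
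get $u_3(0,x)=\pm\tan(k\pi x^2)$. This determination has a pole at $(t,x)=(0,(2k)^{-1/2})$, which is
on no characteristic line.
\end{proof}

\subsection{Two examples}

\paragraph{Equation (\ref{eqDL}).} Take the full Cauchy data
$$\partial_x^{m-1}v(0,x)=1+x^{1/3},\qquad \partial_t^iv(0,x)=0\quad(1\le i<m).$$
The functions $u_i=\partial_t^i\partial_x^{m-1-i}v$ solve $u_t+\mathcal F(u)_x=0$ with
$\mathcal F=-(u_1,\dots,u_{m-1},u_0^2/2)$. The eigenvalues satisfy $(-\lambda)^m=u_0$, so the roots
are $\lambda_j=-\zeta_j$ with $\zeta_j^m=1$. We find
$$v_j=\tfrac1m(1,\zeta_j,\dots,\zeta_j^{m-1}),\qquad \gamma=\lambda_j/m^2,\qquad
\mathcal F''(v_i,v_j)=-m^{-2}(0,\dots,0,1).$$
No $P_l$ annihilates the last vector. By Theorem \ref{caustic}, each of the $m$ families forms a
caustic at each of its ends, with
$$27\,(x-X_*)^2\sim-4\,(\lambda_jt/m^2)^3 .$$
For $m=2$, Theorem \ref{two} shows that $u$ is algebroid, with at most nine sheets. For $m\ge3$,
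Theorem \ref{three} shows that it has infinitely many determinations.

\paragraph{The compressible Euler equations.} Take any dimension and a holomorphic equation of state,
with nonzero density and nonzero sound speed $c_s$. Let $\mathbf v$ be the velocity and
$\mathbf n=(1,-\eta)$. The eigenvalues of $A_\eta$ are $\mathbf v\cdot\mathbf n$, which is semisimple
and linearly degenerate, and $\mathbf v\cdot\mathbf n\pm c_s(\mathbf n\cdot\mathbf n)^{1/2}$, which
are simple. So Theorem \ref{main} applies to all three roots, with arbitrary vorticity and entropy,
and only the two acoustic families can form caustics.

\section{Directions for research}\label{sec6}

\subsection{The limiting characteristic}

On the hypersurface $\mathcal C$ we prove only that the solution has a limit, with the bounds (c).
For data holomorphic in $x^{1/k}$ we expect convergent expansions in $t^{1/k}$ and $(a/t)^{1/k}$,
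with logarithmic terms. We have not proved this.

\subsection{Singular branch loci}

Theorem \ref{two} allows data ramified around a swallowtail, whereas Theorem \ref{main} requires a
smooth branch locus. With three or more roots the case of a singular branch locus remains open. The
single dilation used in Section \ref{sec3} is no longer adapted to it.

\appendix
\section{Appendix: weighted estimates on $\Omega$}

We use the notation of Section \ref{sec4}. The \emph{first segment} of a point $(\tau,\sigma,y)$ joins
it to $(\sigma,\sigma,y)$, and its \emph{second segment} joins it to $(\tau,\tau,y)$. We write
$\int_1$ and $\int_2$ for the integrals along them with respect to arc length.

\begin{lem}\label{app}
\begin{enumerate}
\item The function $\ell$ is bounded and Lipschitz on $\Omega_0$.
\item On both segments, $d_0$ and $d$ are nondecreasing towards the diagonal. In particular $\Omega$
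contains the segments of its points, and it is connected.
\item At each point of $\Omega$,
$$\int_1\omega\,d^{-1/2}+\int_2q^\kappa d^{-1/2}\lesssim1,\qquad
\int_1\omega\,d^{-3/2}+\int_2q^\kappa d^{-3/2}\lesssim d^{-1/2}.$$
\item Let $\varpi$ be one of the weights $T$, $TS^\theta$, $S^\theta\omega$. If $\phi$ is holomorphic
on $\Omega$ and $|\phi|\le\varpi\,d^{-1/2}$, then its first derivatives are
$\lesssim\varpi\,d^{-3/2}$.
\item For each $p>0$ we have $\int_1T^p\le C_p\,T^p$ on $\Omega_0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p>0$ put $\psi_p(b)=\int_0^1e^{psb}ds$. For $b\le1$ we have $\psi_p(b)\le C_p/(1+|b|)$ and
$0<\psi_p'\le p\,\psi_p$. On $\Omega_0$, the number $z=\sigma-\tau$ satisfies $\Re z<1$ and
$|z|\le|\Re z|+2\Theta+2$. So $|z|\psi_p(\Re z)$ is bounded and Lipschitz. Parts 1 and 5 follow,
because
$$\ell=(1+T^\kappa)\,|z|\,\psi_\kappa(\Re z),\qquad \int_1T^p=T^p\,|z|\,\psi_p(\Re z).$$

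The function $d_0$ is concave. By its definition, its value at the diagonal endpoint of a segment is
at least its value at every point of that segment. Hence it is nondecreasing towards that endpoint.
Along the first segment $\ell$ decreases at the rate $T^\kappa+q^\kappa=\omega$, and along the second
at the rate $S^\kappa+q^\kappa$. So the derivative of $d$ with respect to arc length is, almost
everywhere, at least $\eps_1\omega$ on the first segment and at least $\eps_1q^\kappa$ on the second.
The diagonal of $\Omega_0$ is connected and lies in $\Omega$, since $\ell=0$ on it. This proves 2.

Taking $d$ as the variable of integration, we bound each integral in 3 by
$\eps_1^{-1}\int_d^1s^{-1/2}ds$ or by $\eps_1^{-1}\int_d^1s^{-3/2}ds$. This proves 3.

Finally, $d$ is Lipschitz and $d\le d_0\le1$. So there is $c>0$ such that the polydisc of radius $cd$
about a point of $\Omega$ lies in $\Omega$, and $d$ stays above half its central value on it. On this
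polydisc $\varpi$ changes by a bounded factor. Cauchy's inequality gives 4.
\end{proof}

\end{document}
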